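# Chordal bipartite graphs with polynomial boxicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandran, Francis and Mathew proved that chordal bipartite graphs have unbounded boxicity. For graphs on $n$ vertices, known results place the maximum boxicity between $\Omega(\log n)$ and $O(n^{2/3}\log n)$. We show that its growth is polynomial: it is $\Omega(n^{1/8})$ and $O(\sqrt{n\log n})$. The same bounds hold for the maximum boxicity of strongly chordal graphs and the maximum dimension of crown-free posets.

## 1. Introduction

The *boxicity* $\operatorname{box}(G)$ of a graph $G$ is the least $d$ such that $G$ is an intersection graph of axis-parallel boxes in $\mathbb R^d$. A bipartite graph is *chordal bipartite* if it has no induced cycle of length greater than four. Let $B(n)$ be the maximum boxicity of a chordal bipartite graph on $n$ vertices.

### Previous results

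Otachi, Okamoto and Yamazaki [15] conjectured that $B(n)\le2$. Chandran, Francis and Mathew [6] disproved this using bipartite powers of trees. Their graph of boxicity greater than $d$ has $1+4d((2d)!+1)$ vertices, which gives $B(n)=\Omega(\log n/\log\log n)$. They also showed that strongly chordal graphs have unbounded boxicity [7].

A slightly better bound follows by counting. Spinrad [16] proved that there are $2^{\Theta(n\log^2n)}$ chordal bipartite graphs on $n$ vertices. At most $(2n)^{2nd}$ graphs on $n$ vertices have boxicity at most $d$, so $B(n)=\Omega(\log n)$. To our knowledge this is the best previous lower bound.

Hodor, Micek and Trotter [12] recently proved that an $n$-element poset with no induced standard example $S_3$ has dimension $O(n^{2/3}\log n)$. The comparability graph of $S_3$ is a six-cycle. By the relation between boxicity and dimension [1], their theorem gives $B(n)=O(n^{2/3}\log n)$, the best previous upper bound we know of. They also construct $S_3$-free posets of dimension $\Omega(n^{1/3}/\log n)$. Those examples have long induced cycles and give no lower bound on $B(n)$.

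### New results

We improve both bounds. Put
$$\delta=\frac{\log(9/4)}{\log576}=0.1275\ldots>\frac18 .$$

**Theorem 1.** *For every integer $L\ge1$ there is a chordal bipartite graph with at most $12L\cdot576^L$ vertices and boxicity at least $(9/4)^L/22$. There are constants $c,C>0$ such that, for all sufficiently large $n$,*
$$c\left(\frac n{\log n}\right)^{\delta}\le B(n)\le C\sqrt{n\log n}.\tag{1}$$

In particular, $O(d^8)$ vertices suffice for boxicity greater than $d$. The earlier arguments need at least exponentially many.

A chordal graph is *strongly chordal* if it has no induced sun (also called a trampoline). A *crown* is a poset on $2k\ge6$ elements $x_i,y_i$, with $i\in\mathbb Z_k$, whose only strict relations are $x_i<y_i$ and $x_i<y_{i+1}$. A poset is *crown-free* if it has no crown as an induced subposet. Its *dimension* is the least number of linear extensions whose intersection is the given order.

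**Theorem 2.** *The bounds (1) also hold for*

1. *the maximum boxicity of an $n$-vertex strongly chordal graph;*
2. *the maximum dimension of an $n$-element crown-free poset.*

*The lower bounds hold already for strongly chordal split graphs and for crown-free posets of height two.*

We do not determine the exact exponent in (1).

### Method

For the lower bound, we build a matrix from a rooted tree of successively coarser partitions of one set. Any such tree gives a chordal bipartite graph. We choose the partitions using expanders, and show that a single coordinate can then separate only an exponentially small fraction, in the depth of the tree, of a certain family of non-edges. The estimate is a version of the spectral argument for expander walks [2, 3], applied to two walks that share their random seeds. Random sampling then reduces the number of vertices.

For the upper bound, we remove large neighbourhoods greedily and handle the remaining non-edges by random marking. The proof in [12] has the same outline, and random marking goes back to Füredi and Kahn [11]. Our gain is that each removed neighbourhood costs just one dimension.

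## 2. Preliminaries

Write $[k]=\{1,\dots,k\}$. A $0/1$ matrix $M$ with ordered rows and columns is *$\Gamma$-free* if, for all rows $r<r'$ and columns $c<c'$,
$$M(r,c)=M(r,c')=M(r',c)=1\quad\Longrightarrow\quad M(r',c')=1 .$$
Submatrices inherit this property.

An *$N$-lift* of a graph replaces each vertex by a fibre of $N$ vertices, and each edge by a perfect matching between the two fibres.

We use four published results.

- **(F1)** A bipartite graph is chordal bipartite if and only if its biadjacency matrix is $\Gamma$-free for some ordering of the rows and columns [4, 13].
- **(F2)** The closed neighbourhood matrix of a strongly chordal graph is $\Gamma$-free for some ordering of the rows and columns [10].
- **(F3)** Turning one side of a chordal bipartite graph into a clique gives a strongly chordal split graph [5].
- **(F4)** Let $s,k\ge3$ and let $N$ be a power of two. There is an $N$-lift of $K_{s,k}$ whose adjacency eigenvalues, apart from one copy each of $\pm\sqrt{sk}$, have absolute value at most $\sqrt{s-1}+\sqrt{k-1}$. These are the graphs constructed by repeated 2-lifts by Marcus, Spielman and Srivastava [14, Theorem 5.6 and its proof].

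A *threshold pair* for a $0/1$ matrix $M$ consists of a real function $a$ on the rows and a real function $b$ on the columns such that
$$M(r,c)=1\quad\Longrightarrow\quad a(r)\le b(c).$$
It *separates* the entry $(r,c)$ if $a(r)>b(c)$. Let $\operatorname{fd}(M)$ be the least number of threshold pairs that together separate every zero of $M$. This is the *Ferrers dimension* of $M$.

The following connections are standard; compare [1, 6, 8, 9]. We include the proofs, with the convention that complete graphs have boxicity zero.

**Lemma 3.**

1. *Let $R,C$ be disjoint vertex sets of a graph $G$, and let $M$ be the $R\times C$ submatrix of its adjacency matrix. Then $\operatorname{fd}(M)\le2\operatorname{box}(G)$.*
2. *If $G$ is bipartite with biadjacency matrix $M$, then $\operatorname{box}(G)\le\operatorname{fd}(M)+2$.*
3. *If $M$ is the closed neighbourhood matrix of $G$, then $\operatorname{box}(G)\le\operatorname{fd}(M)$.*
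4. *Let $P$ be a poset with at least two elements, and let $M_P(x,y)=1$ exactly when $x\le y$. Then $\dim P=\operatorname{fd}(M_P)$.*

*Proof.* (1) A coordinate of a box representation, with intervals $[v^-,v^+]$, gives two threshold pairs: $a(r)=r^-$, $b(c)=c^+$, and $a(r)=-r^+$, $b(c)=-c^-$. If the intervals of $r$ and $c$ are disjoint, one of these pairs separates $(r,c)$.

(2) For each threshold pair, give row $r$ the interval $[a(r),W]$ and column $c$ the interval $[-W,b(c)]$, where $W$ is large. These coordinates preserve all edges and separate all non-edges between the sides. In one further coordinate, give the rows distinct points and give every column an interval containing those points. In another, exchange the roles of the sides.

(3) For each threshold pair, give $v$ the interval $[a(v),b(v)]$, which is nonempty because $M(v,v)=1$. Adjacent vertices $u,v$ get intersecting intervals, since $a(u)\le b(v)$ and $a(v)\le b(u)$. A separated entry gives disjoint intervals.

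(4) A linear extension gives a threshold pair in which both $a$ and $b$ are the position function. Hence $\operatorname{fd}(M_P)\le\dim P$. Conversely, given a threshold pair, put $h(y)=\max_{x\le y}a(x)$. Then $h$ is order-preserving and $a\le h\le b$. Sort $P$ by $h$, breaking ties by a fixed linear extension. The result is a linear extension that puts $y$ before $x$ whenever $a(x)>b(y)$. Hence $\dim P\le\operatorname{fd}(M_P)$. ∎

Theorems 1 and 2 will follow from two results about matrices.

**Theorem 4.** *For every $L\ge1$ there is a $\Gamma$-free matrix with at most $6L\cdot576^L$ rows, at most $6L\cdot576^L$ columns, and Ferrers dimension at least $(9/4)^L/11$.*

**Theorem 5.** *Every $\Gamma$-free matrix with $m\ge2$ rows has Ferrers dimension $O(\sqrt{m\log m})$, regardless of its number of columns.*

## 3. The lower bound

Fix $L\ge1$ and put $\sigma=0.24$. Let $\Omega_0,\dots,\Omega_L$ be sets with
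$$|\Omega_\ell|=2\cdot256^{L-\ell}.$$
Expectations and variances of functions on these sets refer to the uniform distribution.

### 3.1 Expanding maps

**Lemma 6.** *For each $\ell\in[L]$ there are maps $\pi_{\ell,i}:\Omega_{\ell-1}\to\Omega_\ell$, for $i\in[32]$, each exactly $256$-to-one, with the following property. For $h:\Omega_{\ell-1}\to\mathbb R$, let $(P_{\ell,i}h)(\omega)$ be the average of $h$ over $\pi_{\ell,i}^{-1}(\omega)$. Then*
$$\mathbb E\,P_{\ell,i}h=\mathbb Eh,\qquad \frac1{32}\sum_{i=1}^{32}\operatorname{Var}(P_{\ell,i}h)\le\sigma^2\operatorname{Var}(h).$$

*Proof.* Let $N=|\Omega_\ell|$ and take the $N$-lift of $K_{256,32}$ given by (F4). Identify its sides with $\Omega_{\ell-1}$ and $[32]\times\Omega_\ell$, so that the sets $\{i\}\times\Omega_\ell$ are fibres. Each $x\in\Omega_{\ell-1}$ has a unique neighbour $(i,\pi_{\ell,i}(x))$ in the $i$th of these fibres. Each $(i,\omega)$ has degree $256$. So the maps are $256$-to-one, and $P_{\ell,i}$ preserves expectations.

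For the inequality, we may assume $\mathbb Eh=0$. The biadjacency operator sends $h$ to the function $(i,\omega)\mapsto256\,(P_{\ell,i}h)(\omega)$. The constant function is its top singular vector, and its other singular values are at most $\lambda=\sqrt{255}+\sqrt{31}<21.6$. Therefore
$$256^2N\sum_{i=1}^{32}\mathbb E\big[(P_{\ell,i}h)^2\big]\le\lambda^2\cdot256N\cdot\mathbb E[h^2].$$
The claim follows because $\lambda^2/(32\cdot256)<0.057<\sigma^2$. ∎

### 3.2 The matrix

Order the alphabet $\Sigma=[8]\times[32]$ lexicographically, and then order $\Sigma^L$ lexicographically. Note that $|\Sigma|=256$. For a word $u=(p_1,i_1)\cdots(p_\ell,i_\ell)$ with $\ell\le L$, write $p_j(u)=p_j$ and define
$$\phi_u=\pi_{\ell,i_\ell}\circ\cdots\circ\pi_{1,i_1}:\Omega_0\to\Omega_\ell .$$
The empty word gives the identity map. Every point of $\Omega_\ell$ has exactly $256^\ell$ preimages under $\phi_u$. If $v$ is a prefix of $u$, then
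$$\phi_v(x)=\phi_v(y)\quad\Longrightarrow\quad\phi_u(x)=\phi_u(y).\tag{2}$$

Let $t\wedge t'$ be the longest common prefix of $t$ and $t'$. Define a $0/1$ matrix $M$, with rows and columns both indexed by $\Sigma^L\times\Omega_0$, by
$$M\big((t,x),(t',y)\big)=1\quad\Longleftrightarrow\quad t>t'\ \text{ or }\ \phi_{t\wedge t'}(x)=\phi_{t\wedge t'}(y).\tag{3}$$
Order the rows by increasing word and the columns by decreasing word, breaking ties arbitrarily.

**Lemma 7.** *The matrix $M$ is $\Gamma$-free.*

*Proof.* Let row $(t_1,x)$ precede row $(t_2,x')$, and let column $(t_4,y)$ precede column $(t_3,y')$. Thus $t_1\le t_2$ and $t_3\le t_4$. Suppose the three entries other than $M((t_2,x'),(t_3,y'))$ are ones. If $t_2>t_3$, the fourth entry is also a one.

Otherwise $t_1\le t_2\le t_3\le t_4$, so each of the three ones comes from the second alternative in (3). The words with a given prefix form an interval of $\Sigma^L$. Hence $t_2\wedge t_4$, $t_1\wedge t_4$ and $t_1\wedge t_3$ are all prefixes of $u=t_2\wedge t_3$. By (2),
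$$\phi_u(x')=\phi_u(y)=\phi_u(x)=\phi_u(y').$$
So the fourth entry is a one. ∎

A *diagonal cell* $(t,x,y)$ is the entry in row $(t,x)$ and column $(t,y)$. It is zero exactly when $\phi_t(x)\ne\phi_t(y)$. Since $|\Omega_L|=2$, exactly half of the diagonal cells are zeros.

### 3.3 What one threshold pair can separate

A *rule* is a family of functions $\theta_u:\Omega_{|u|}\to[8]$, one for each word $u$ of length less than $L$. A rule specifies $\sum_{\ell=0}^{L-1}256^\ell|\Omega_\ell|=2L\cdot256^L$ values. So the number of rules is $2^K$, where
$$K=6L\cdot256^L.$$

A diagonal cell $(t,x,y)$ *obeys* the rule if every proper prefix $u$ of $t$, including the empty one, satisfies
$$\theta_u(\phi_u(x))\ \le\ p_{|u|+1}(t)\ \le\ \theta_u(\phi_u(y)).\tag{4}$$

**Lemma 8.** *Let $(a,b)$ be a threshold pair for a submatrix $M'$ of $M$. Some rule is obeyed by all the diagonal cells of $M'$ that $(a,b)$ separates.*

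*Proof.* Let $Z$ be the set of these cells. Define $\theta_u(\omega)$ to be the maximum of $p_{|u|+1}(t')$ over all $(t',x',y')\in Z$ such that $u$ is a prefix of $t'$ and $\phi_u(y')=\omega$. If there is no such cell, put $\theta_u(\omega)=1$. By construction, every cell of $Z$ satisfies the right inequality in (4).

Suppose the left inequality fails for $(t,x,y)\in Z$ and a prefix $u$. Then there is $(t',x',y')\in Z$ such that $u$ is a prefix of $t'$ and
$$\phi_u(y')=\phi_u(x),\qquad p_{|u|+1}(t')>p_{|u|+1}(t).$$
Thus $t'>t$ and $t\wedge t'=u$. By (3), both $M((t,x),(t',y'))$ and $M((t',x'),(t,y))$ are ones. All the rows and columns involved belong to $M'$. Hence
$$a(t,x)\le b(t',y')<a(t',x')\le b(t,y)<a(t,x),$$
a contradiction. ∎

### 3.4 Few cells obey any one rule

For a real function $f$ on one of the sets $\Omega_\ell$, define
$$\|f\|=\Big((\mathbb Ef)^2+\sigma^{-1}\operatorname{Var}(f)\Big)^{1/2}.$$
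In the next two lemmas, fix $\ell\in[L]$ and write $P_i=P_{\ell,i}$.

**Lemma 9.** *Let $A\subseteq\Omega_{\ell-1}$ have density $\mu$, and put $\beta=\sigma+(1-\sigma)\mu$. For every $f:\Omega_{\ell-1}\to\mathbb R$,*
$$\frac1{32}\sum_{i=1}^{32}\|P_i(\mathbf 1_Af)\|^2\le\beta^2\|f\|^2.$$

*Proof.* Put $h=\mathbf 1_Af$ and $Q=(\mathbb Eh)^2+\sigma\operatorname{Var}(h)$. By Lemma 6, the left side is at most $Q$.

Since $h$ vanishes outside $A$, Cauchy–Schwarz gives $(\mathbb Eh)^2\le\mu\,\mathbb E[h^2]$. Therefore
$$Q=\sigma\,\mathbb E[h^2]+(1-\sigma)(\mathbb Eh)^2\le\beta\,\mathbb E[h^2].$$
Also $h^2=hf$, so Cauchy–Schwarz gives
$$\mathbb E[h^2]=\mathbb Eh\,\mathbb Ef+\operatorname{Cov}(h,f)\le|\mathbb Eh|\,|\mathbb Ef|+\sqrt{\sigma\operatorname{Var}(h)}\sqrt{\sigma^{-1}\operatorname{Var}(f)}\le\sqrt Q\,\|f\|.$$
Thus $Q\le\beta\sqrt Q\,\|f\|$, and so $Q\le\beta^2\|f\|^2$. ∎

**Lemma 10.** *For all $\theta:\Omega_{\ell-1}\to[8]$ and $f,g:\Omega_{\ell-1}\to\mathbb R$,*
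$$\frac1{256}\sum_{(p,i)\in\Sigma}\|P_i(\mathbf 1_{\{\theta\le p\}}f)\|\cdot\|P_i(\mathbf 1_{\{\theta\ge p\}}g)\|\le\frac49\,\|f\|\,\|g\|.$$

*Proof.* For $0\le p\le8$, let $\mu_p$ be the density of $\{\theta\le p\}$. Put
$$\alpha=\frac{1+\sigma}2=0.62,\qquad z_p=(1-\sigma)\left(\mu_p-\frac12\right).$$
Then $-0.38=z_0\le z_1\le\dots\le z_8=0.38$.

The value of $\beta$ in Lemma 9 is $\alpha+z_p$ for the set $\{\theta\le p\}$, and $\alpha-z_{p-1}$ for the set $\{\theta\ge p\}$. For each $p$, apply Cauchy–Schwarz to the sum over $i$, and then apply Lemma 9. This bounds the left side by $\|f\|\,\|g\|$ times
$$\frac18\sum_{p=1}^8(\alpha+z_p)(\alpha-z_{p-1})=\alpha^2+\frac{\alpha(z_8-z_0)}8-\frac18\sum_{p=1}^8z_{p-1}z_p.\tag{5}$$

We claim that the last sum is nonnegative. A negative term requires $z_{p-1}<0<z_p$, so there is at most one.

- If it occurs at $p>1$, then $|z_0|\ge z_p$ and $z_1\le z_{p-1}<0$. So the first term $z_0z_1$ is at least $|z_{p-1}z_p|$.
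- If it occurs at $p=1$, then $z_7\ge z_1>0$ and $z_8=|z_0|$. So the last term $z_7z_8$ is at least $|z_0z_1|$.

This proves the claim. Hence (5) is at most
$$0.62^2+\frac{0.62\cdot0.76}8=0.4433<\frac49.\qquad∎$$

**Lemma 11.** *Every rule is obeyed by at most a fraction $(4/9)^L$ of all diagonal cells.*

*Proof.* Fix a rule. Define functions $f_u,g_u$ on $\Omega_{|u|}$ recursively. For the empty word both are identically $1$. For $|u|=\ell-1$, let
$$f_{u(p,i)}=P_{\ell,i}(\mathbf 1_{\{\theta_u\le p\}}f_u),\qquad g_{u(p,i)}=P_{\ell,i}(\mathbf 1_{\{\theta_u\ge p\}}g_u).$$

The set $\phi_{u(p,i)}^{-1}(\omega)$ is the disjoint union of the equal-sized sets $\phi_u^{-1}(\omega')$ with $\pi_{\ell,i}(\omega')=\omega$. By induction, $f_u(\omega)$ is therefore the fraction of $x\in\phi_u^{-1}(\omega)$ satisfying
$$\theta_v(\phi_v(x))\le p_{|v|+1}(u)\quad\text{for every proper prefix $v$ of $u$}.$$
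The same holds for $g_u$ with the inequality reversed.

So for fixed $t\in\Sigma^L$, the fraction of pairs $(x,y)$ for which $(t,x,y)$ obeys the rule is
$$\mathbb Ef_t\cdot\mathbb Eg_t\le\|f_t\|\,\|g_t\|.$$
Let $W_\ell$ be the average of $\|f_u\|\,\|g_u\|$ over $u\in\Sigma^\ell$. Then $W_0=1$, and Lemma 10 gives $W_\ell\le\frac49W_{\ell-1}$. The fraction of cells obeying the rule is at most $W_L\le(4/9)^L$. ∎

### 3.5 Proof of Theorem 4

Put $N=K(9/4)^L=6L\cdot576^L$. Sample $N$ cells independently and uniformly from the diagonal zeros of $M$. We count samples with multiplicity.

Half of the diagonal cells are zeros. By Lemma 11, each sample obeys a fixed rule with probability at most $2(4/9)^L=2K/N$. The probability that at least $11K$ samples obey that rule is thus at most
$$\binom N{11K}\left(\frac{2K}N\right)^{11K}\le\left(\frac{2e}{11}\right)^{11K}<2^{-11K}.$$
There are $2^K$ rules. So we can fix the samples in such a way that every rule is obeyed by fewer than $11K$ of them.

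Let $M'$ be the submatrix formed by the rows and columns of the samples. It has at most $N$ rows and at most $N$ columns, and it is $\Gamma$-free by Lemma 7. By Lemma 8, every threshold pair for $M'$ separates fewer than $11K$ samples. All $N$ samples are zeros of $M'$, so
$$\operatorname{fd}(M')\ge\frac N{11K}=\frac{(9/4)^L}{11}.\qquad∎$$

## 4. The upper bound

*Proof of Theorem 5.* Let $M$ be $\Gamma$-free, with rows $1,\dots,m$. Deleting repeated columns does not change $\operatorname{fd}(M)$, so assume the columns $1,\dots,q$ are distinct.

If two columns $c<c'$ have their first one in the same row, then $\Gamma$-freeness shows that the support of $c$ is contained in that of $c'$. So at most $m$ columns have their first one in any given row, and $q\le m^2+1$. In particular, $M$ has fewer than $m^4$ entries.

Any nonnegative function $a$ on the rows extends to a threshold pair by setting
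$$b(c)=\max\big(\{0\}\cup\{a(r):M(r,c)=1\}\big).$$
Below we specify only $a$.

Fix an integer $\Delta\ge2$. Initially all rows are *active*. Scan the columns in increasing order. At column $c$, let $X_c$ be the set of active rows with a one in that column. If $|X_c|\ge\Delta$, call $c$ *heavy*, make the rows of $X_c$ inactive, and set $\tau(r)=c$ for $r\in X_c$. Rows that stay active to the end get $\tau(r)=q+1$.

There are at most $m/\Delta$ heavy columns. Every zero $(r,c)$ has $c\ne\tau(r)$, so there are two kinds of zeros.

**Zeros with $c>\tau(r)$.** For each heavy column $h$, use the function
$$a(r)=\begin{cases}m+1-r&\text{if }r\in X_h,\\0&\text{otherwise.}\end{cases}$$
Consider a zero $(r,c)$ with $r\in X_h$ and $c>h$. Suppose $r'\in X_h$ has a one in column $c$. If $r'<r$, then the rows $r',r$ and columns $h,c$ violate $\Gamma$-freeness. So $r'>r$, and $a(r')<a(r)$. It follows that $b(c)<a(r)$. Thus at most $m/\Delta$ threshold pairs separate all zeros of this kind.

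**Zeros with $c<\tau(r)$.** For each column $c$, let
$$Y_c=\{r':M(r',c)=1,\ \tau(r')>c\}.$$
This set is empty if $c$ is heavy and equals $X_c$ otherwise. Hence $|Y_c|\le\Delta-1$.

Mark each row independently with probability $1/\Delta$. Put $a(r)=\tau(r)$ for marked rows and $a(r)=0$ for the others. Consider a zero $(r,c)$ with $c<\tau(r)$. If $r$ is marked and no row of $Y_c$ is marked, then $b(c)\le c<a(r)$. Since $r\notin Y_c$, this happens with probability at least
$$\frac1\Delta\left(1-\frac1\Delta\right)^{\Delta-1}\ge\frac1{e\Delta}.$$
After $\lceil4e\Delta\ln m\rceil$ independent repetitions, a given zero of this kind remains unseparated with probability at most $m^{-4}$. There are fewer than $m^4$ zeros, so some outcome separates all zeros of this kind.

Altogether,
$$\operatorname{fd}(M)\le\frac m\Delta+\lceil4e\Delta\ln m\rceil.$$
Taking $\Delta=\lceil\sqrt{m/\ln m}\,\rceil\ge2$ proves the theorem. ∎

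## 5. Proofs of Theorems 1 and 2

**Lower bounds.** Let $M'$ be the matrix of Theorem 4, and let $G$ be the bipartite graph with biadjacency matrix $M'$. It has at most $12L\cdot576^L$ vertices and is chordal bipartite by (F1). Lemma 3(1) gives $\operatorname{box}(G)\ge(9/4)^L/22$.

Turning one side of $G$ into a clique gives a strongly chordal split graph, by (F3). Lemma 3(1) gives the same lower bound for its boxicity.

Next, order the vertices of $G$ by putting row $r$ below column $c$ exactly when $M'(r,c)=1$. This poset $P$ has height at most two. Its comparability graph is $G$, so it is crown-free. Since $M'$ is a submatrix of $M_P$, Lemma 3(4) gives $\dim P\ge(9/4)^L/11$.

Given a large $n$, take the largest $L$ with $12L\cdot576^L\le n$. Then $576^L=\Omega(n/\log n)$, and hence
$$(9/4)^L=(576^L)^\delta=\Omega\big((n/\log n)^\delta\big).$$
Add isolated vertices or elements to reach size exactly $n$. This preserves each of the three classes and does not decrease boxicity or dimension.

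**Upper bounds.** For chordal bipartite graphs, combine (F1), Theorem 5 and Lemma 3(2). For strongly chordal graphs, combine (F2), Theorem 5 and Lemma 3(3).

Finally, let $P$ be crown-free. We claim that the bipartite graph with biadjacency matrix $M_P$ is chordal bipartite. Otherwise, for some $k\ge3$, there are distinct rows $x_i$ and distinct columns $y_i$, indexed by $\mathbb Z_k$, with
$$x_i\le y_j\quad\Longleftrightarrow\quad j\in\{i,i+1\}.$$
A relation $x_i\le x_j$ would imply $\{j,j+1\}\subseteq\{i,i+1\}$, which forces $i=j$. So the $x_i$ form an antichain, and by symmetry so do the $y_i$. A relation $y_j\le x_i$ would give $x_{j-1}\le x_i$ and $x_j\le x_i$, which is impossible in an antichain. Thus the $2k$ elements are distinct and induce a crown, a contradiction.

Now (F1), Theorem 5 and Lemma 3(4) give $\dim P=O(\sqrt{n\log n})$. ∎
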